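# Attractors, chiral current and relaxation of a cavity-coupled fermionic ladder of arbitrary length

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study fermions on an open ladder whose rung tunneling is mediated by a lossy cavity mode. For every length and filling, and without a photon cutoff, we determine the full set of attractors and prove exponential convergence to it. For weak tunneling along the legs we obtain the steady state at arbitrary pump strength, detuning and loss, with no mean-field or thermal assumption. We then take the thermodynamic limit and find the chiral current in closed form. At half filling and strong pumping it approaches twice the value given by adiabatic elimination. Away from half filling it changes direction if the loss is small. Its relaxation time grows at least as the square of the length.

## I. Introduction

Atoms in an optical resonator can generate their own artificial magnetic field [1,2]. Photon loss then offers a way to prepare states with chiral currents, because it turns them into attractors of the dynamics.

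Wolff, Sheikhan and Kollath [3] examined this idea for a fermionic ladder. They diagonalized the master equation for up to three rungs with a truncated photon space. They counted the steady states, observed deviations from the adiabatic elimination of the cavity, and found relaxation times proportional to $1/\kappa$ at small and to $\kappa$ at large loss rate $\kappa$.

Later work on fluctuations has mostly concerned cavities coupled to a density modulation. For strong loss and weak tunneling, many-body adiabatic elimination gives a fully mixed atomic state in each symmetry sector [4]. Bezvershenko *et al.* [5] and Tolle *et al.* [6] assume that the atoms thermalize and fix their temperature by an energy balance. Sueiro and Schirò [7] derived a kinetic equation for free fermions and found a nonthermal steady state. That equation conserves the total occupation of each momentum and leaves it undetermined. The chiral current of the ladder depends on these occupations, which relax only through the two ends.

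In this work we treat the master equation of Ref. [3] itself. We classify its attractors for all lengths and couplings. At leading order in the leg tunneling we then find the steady state, the chiral current of an infinite ladder, and lower bounds on the relaxation times. At strong pumping the current lies outside the range of every mean-field state of positive temperature.

Section II defines the model and Sec. III develops the methods, including the results for finite ladders. Section IV treats the steady states of long ladders and Sec. V their relaxation. Section VI discusses the results. Technical proofs are in the appendices.

## II. Model

We set $\hbar=1$ and consider $N$ spinless fermions on $L\ge2$ rungs, with filling $n=N/2L$. The model is [3]

$$
\begin{aligned}
\dot\rho&=\mathcal L\rho=-i[H,\rho]+\kappa\,(2a\rho a^\dagger-\{N_a,\rho\}),\\
H&=\delta N_a+H_\parallel-\Omega(a+a^\dagger)X,\qquad N_a=a^\dagger a,\\
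H_\parallel&=-J\sum_{j=1}^{L-1}(c^\dagger_{0,j}c_{0,j+1}+c^\dagger_{1,j}c_{1,j+1}+\text{h.c.}),\\
X&=\sum_{j=1}^L(e^{i\varphi j}c^\dagger_{0,j}c_{1,j}+\text{h.c.}).
\end{aligned}\tag{1}
$$

We assume $\kappa>0$ and $J\,\Omega\sin\varphi\ne0$. The chiral current is

$$
J_c=\frac{-iJ}{L-1}\sum_j(c^\dagger_{0,j}c_{0,j+1}-c^\dagger_{1,j}c_{1,j+1}-\text{h.c.}).
$$

We write $z=\delta-i\kappa$ and $A=4\Omega^2\delta/|z|^2$. The scaled pump strength is $g=AL$.

For $k=1,\dots,L$ let

$$
q_k=\frac{\pi k}{L+1},\quad e_k=2\cos q_k,\quad b_k=\frac{2\sin q_k}{\sqrt{L+1}},\quad r_k=(-1)^{k+1}.
$$

The $b_k^2$ sum to one over odd $k$, and also over even $k$. We introduce standing waves with two flavors $\tau=\pm$, which distinguish the blocks of the reflection symmetry of Ref. [3]:

$$
\gamma_{k\tau}=\sum_j\frac{\sin(q_kj)}{\sqrt{L+1}}\big(e^{-i\varphi j/2}c_{0,j}+\tau r_ke^{i\varphi j/2}c_{1,j}\big).
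$$

With $u=J\cos(\varphi/2)$ and $v=J\sin(\varphi/2)$ one finds

$$
H_\parallel=-uC-vZ,\qquad (L-1)J_c=vC-uZ,\tag{2}
$$

$$
C=\sum_{k\tau}e_k\gamma^\dagger_{k\tau}\gamma_{k\tau},\quad
X=\sum_{k\tau}\tau r_k\gamma^\dagger_{k\tau}\gamma_{k\tau},\quad
Z=\sum_{kl\tau}D_{kl}\gamma^\dagger_{k\tau}\gamma_{l\tau}.
$$

In terms of the shift $T=\sum_j|j\rangle\langle j+1|$, the matrices are $e=T+T^\dagger$ and $D=i(T-T^\dagger)$. Their commutator is the boundary term $-2i(|1\rangle\langle1|-|L\rangle\langle L|)$. Hence

$$
D_{kl}=-\frac{2i\,b_kb_l}{e_k-e_l}\quad\text{for odd }k-l,\tag{3}
$$

and $D_{kl}=0$ otherwise. The operator $C$ commutes with $X$, while $Z=Z_++Z_-$ changes $X$ by $\pm2$.

## III. Methods

### A. Mean-field reference

Adiabatic elimination replaces Eq. (1) by $H_F=H_\parallel-\varepsilon X/2$, with $\varepsilon=gm$ and $m=\langle X\rangle/L$. At $J=0$ the two flat bands have occupations $n\pm m/2$. We put

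$$\nu=4n(1-n).$$

In a Gibbs state of inverse temperature $\beta$, first-order perturbation theory gives $\langle C\rangle/L=u\beta(\nu-m^2)$ and $\langle Z\rangle/L=4vm/\varepsilon$ for large $L$. For $m\neq0$, to order $J^2$,

$$
J_c^{\rm th}=\frac{J^2\sin\varphi}{2}\Big[\beta(\nu-m^2)-\frac4g\Big].\tag{4}
$$

The half-filled ground state, used in Refs. [2,3], has $J_c=-2J^2\sin\varphi/g$. No state with $\beta\ge0$ carries a larger current in this direction.

### B. Attractors without a photon cutoff

We decompose the $N$-atom space as $\bigoplus_\lambda V_\lambda\otimes\mathbb C^{\mu_\lambda}$, where the pair $(H_\parallel,X)$ acts irreducibly and inequivalently on the sectors $V_\lambda$. Let $\mathfrak B$ be the space of operators with finite norm $\|2^{N_a/2}\rho\,2^{N_a/2}\|_1$. It contains all states with an empty cavity.

**Result 1.** *Each sector has exactly one steady state $\rho_\lambda$. Every initial state in $\mathfrak B$ converges exponentially to $\bigoplus_\lambda\rho_\lambda\otimes M_\lambda$, where $M_\lambda$ is its reduced matrix on $\mathbb C^{\mu_\lambda}$.*

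*(a) For odd $L$ the sectors are the $U(L)$ representations with two Young columns $L\ge p_1\ge p_2\ge0$ such that $p_1-p_2-|N-L|$ is even and nonnegative. Each occurs once. The number of independent steady states is*

$$
\Big\lfloor\tfrac14\big(\min(N,2L-N)+2\big)^2\Big\rfloor.\tag{5}
$$

*(b) For even $L$ the sectors are products of two representations of $\mathfrak{sp}(L)$ with single columns $0\le p_1,p_2\le L/2$. The multiplicity $\mu_{p_1p_2}$ counts the solutions of $N_1+N_2=N$ with $N_i\in\{p_i,p_i+2,\dots,L-p_i\}$. The stationary space has dimension $\sum\mu_{p_1p_2}^2$.*

Appendix A identifies the sectors and Appendix B proves the convergence. The counts agree with Table I of Ref. [3] except at $L=N=2$, where we obtain five instead of six. In that case one trivial sector occurs twice and one four-dimensional sector occurs once.

*Symmetries.* For odd $L$ the counting reflects a hidden $SU(2)$ symmetry of the $\eta$-pairing type [8]. Define $d_{k\uparrow}=\gamma_{k+}$, $d_{k\downarrow}=(-1)^k\gamma^\dagger_{L+1-k,-}$ and $E_{kl}=\sum_sd^\dagger_{ks}d_{ls}$. Then

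$$
C=\sum_ke_kE_{kk},\quad X=\sum_kr_kE_{kk}-1,\quad Z=\sum_{kl}D_{kl}E_{kl}.\tag{6}
$$

The total spin of the $d$ fermions is thus a strong symmetry [9]. It has $S=(p_1-p_2)/2$ and $S_z=(N-L)/2$, and the number of $d$ fermions is $p_1+p_2$.

### C. Expansion in the leg tunneling

We now fix a sector. Let $P_x$ project on $X=x$, write $Y_{yx}=P_yYP_x$, and let $|\alpha_x\rangle$ be the coherent state with $\alpha_x=\Omega x/z$. With $\Gamma=4\Omega^2\kappa/|z|^2$ and $\zeta=4\Omega^2/z^2$ we define

$$
\chi(\varepsilon)=\int_0^\infty\!dt\;e^{i\varepsilon t-\Gamma t-\zeta(1-e^{-izt})},\qquad R=2\,\mathrm{Re}\,\chi.\tag{7}
$$

The function $R$ is the analogue of the $P(E)$ function of tunneling theory [10]. It is strictly positive (Appendix C). We also set

$$
\theta_L(\varepsilon)=\ln\frac{R(\varepsilon)}{R(-\varepsilon)},\qquad \varepsilon_{yx}=\frac A4(y^2-x^2).
$$

Sums over $x,y$ always run over $y=x\pm2$.

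**Result 2.** *For any fixed $L,N,\varphi,\delta,\kappa,\Omega$,*

$$
\rho_\lambda=\sum_xw_x\,|\alpha_x\rangle\langle\alpha_x|\otimes P_x+O(J),\qquad
\frac{w_{x+2}}{w_x}=e^{\theta_L(A(x+1))}.\tag{8}
$$

The mixture of Ref. [4] has this form with equal weights. The current also requires the next order, so we derive both together.

*Effective equation.* Write $\mathcal L=\mathcal L_0+u\mathcal C+v\mathcal Z$ with $\mathcal C=i[C,\cdot]$ and $\mathcal Z=i[Z,\cdot]$. Both perturbations are bounded on $\mathfrak B$. By Appendix B, $e^{t\mathcal L_0}$ converges exponentially to the projection

$$
\mathcal P\rho=\sum_x|\alpha_x\rangle\langle\alpha_x|\otimes(\mathrm{tr}_{\rm cav}\rho)_{xx}.
$$

We identify $\sigma=\mathcal P\rho_\lambda$ with its atomic part. The operator $\mathcal L_0$ is invertible on the range of $1-\mathcal P$, so that component can be eliminated by a convergent Neumann series. Odd powers of $v$ drop out, since each $\mathcal Z$ changes the difference of the two block indices by $\pm2$. This leaves

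$$
u\,\mathcal C\sigma+v^2\mathcal K(u)\sigma=O(J^4),\qquad
\mathcal K(u)=\int_0^\infty\!dt\,\mathcal P\mathcal Ze^{t(\mathcal L_0+u\mathcal C)}\mathcal Z.\tag{9}
$$

In the block $(y,x)$, the evolution $e^{t\mathcal L_0}$ turns $|\alpha_x\rangle\langle\alpha_x|$ into a multiple of $|\alpha(t)\rangle\langle\alpha_x|$, where $\alpha(t)=\alpha_y+(\alpha_x-\alpha_y)e^{-izt}$. Its trace has logarithmic derivative $i\Omega(y-x)(\alpha(t)+\bar\alpha_x)$. Integrating gives the integrand of $\chi(\varepsilon_{yx})$. Decompose $Z=\sum_\omega Z^\omega$ with $[C,Z^\omega]=\omega Z^\omega$. For Hermitian $\sigma$, if $u=0$ or $[C,\sigma]=0$,

$$
\mathcal K(u)\sigma=\sum_{x,y,\omega}\chi(\varepsilon_{yx}+u\omega)\,[Z^\omega_{yx}\sigma,Z_{xy}]+\text{h.c.}\tag{10}
$$

Thus $\mathcal K(0)$ is a Lindblad generator with jumps $Z_{yx}$, rates $R(\varepsilon_{yx})$ and Hamiltonian $H'=\sum\mathrm{Im}\chi(\varepsilon_{yx})Z_{xy}Z_{yx}$. The weights (8) make $w_xR(\varepsilon_{yx})$ symmetric in $x,y$. Therefore $\mathcal K(0)$ annihilates $\sigma_0=\sum_xw_xP_x$.

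Let $\langle f,f'\rangle_0=\mathrm{tr}(\sigma_0f^\dagger f')$, with norm $\|\cdot\|_0$, and let $\langle f\rangle_0=\mathrm{tr}(\sigma_0f)$. For an even function $\xi$ define

$$
\mathcal E_\xi(f,f')=\frac12\sum_{x,y}w_xR(\varepsilon_{yx})\,\xi(\varepsilon_{yx})\,
\mathrm{tr}\big([Z,f]_{yx}^\dagger[Z,f']_{yx}\big),
$$

and write $\mathcal E=\mathcal E_1$. Let $\mathcal A$ consist of the operators that commute with $C$ and $X$, and let $\Pi$ be the orthogonal projection on it. For $f,f'\in\mathcal A$, expanding the commutators gives

$$
-\mathrm{tr}\big(f^\dagger\mathcal K(0)(\sigma_0f')\big)=\mathcal E(f,f')+i\langle f,[H',f']\rangle_0.\tag{11}
$$

For $f=f'$ the real part is $\mathcal E(f,f)$. By irreducibility it vanishes only for multiples of the identity. Hence $\Pi\mathcal K(0)$ is invertible on the traceless part of $\mathcal A$.

*First correction.* Insert $\sigma=\sigma_0+\sigma'$ in Eq. (9). Its two components read

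$$
(1-\Pi)\sigma'=O(J\|\sigma'\|+J^2),
$$
$$
\Pi\mathcal K(0)\Pi\sigma'=-u\,\Pi\mathcal K'(0)\sigma_0+O(J\|\sigma'\|+J^2).
$$

It follows that $\sigma=\sigma_0(1+uF)+O(J^2)$ with a Hermitian $F\in\mathcal A$. This proves Eq. (8).

For Hermitian $f\in\mathcal A$, differentiating Eq. (10) gives

$$
\mathrm{tr}\big(f\mathcal K'(0)\sigma_0\big)=\sum_{x,y}w_xR'(\varepsilon_{yx})\,\mathrm{tr}\big([Z,f]^\dagger_{yx}[Z,C]_{yx}\big).
$$

The traces on the right are real and symmetric in $x,y$. Symmetrizing replaces $R'/R$ by $\theta_L'/2$. So $F$ is determined by $\langle F\rangle_0=0$ and

$$
\mathcal E(f,F)+i\langle f,[H',F]\rangle_0=\mathcal E_{\theta_L'}(f,C)\qquad(f\in\mathcal A).\tag{12}
$$

Finally, $\langle Z\rangle$ follows from $(1-\mathcal P)\rho_\lambda=-v\mathcal L_0^{-1}\mathcal Z\sigma_0+O(J^2)$. With the Hilbert–Schmidt norm $\|\cdot\|_2$,

$$
(L-1)\langle J_c\rangle=v\langle C\rangle_0+uv\Big[\langle C,F\rangle_0+2\sum_{x,y}w_x\,\mathrm{Im}\chi(\varepsilon_{yx})\|Z_{yx}\|_2^2\Big]+O(J^3).\tag{13}
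$$

## IV. Physical properties of the steady states

From here on $L$ is odd, and $\delta>0$, $\kappa$ and $g$ are fixed. The filling tends to $n\in(0,1)$. The quench starts from an empty cavity and any $J$-independent Slater determinant with a definite atom number on each leg, for example the Fermi sea of the uncoupled legs.

**Result 3.** *Take $t\to\infty$, then $J\to0$, then $L\to\infty$. Define*

$$
g_c=\frac{\delta^2+\kappa^2}{\nu\delta},\qquad Q=\nu g^2-2\delta g+\delta^2+\kappa^2.
$$

*For $g<g_c$ both $\langle N_a\rangle/L$ and $\langle J_c\rangle/J^2$ tend to zero. For $g>g_c$,*

$$
\frac{\langle N_a\rangle}{L}\to\frac{gm^2}{4\delta},\qquad m^2=\frac{\nu\delta\,(g-g_c)}{g\,(g-\delta)},\tag{14}
$$

$$
\boxed{\;\frac{\langle J_c\rangle}{J^2}\to-\frac{4\sin\varphi}{g}\;\frac{\nu\,(g-g_c)(g-\delta)\,Q}{Q^2+4(1-\nu)\kappa^2g^2}\;}\tag{15}
$$

We first prove this for *typical* sectors, meaning sequences with $n_{1,2}\equiv p_{1,2}/L\to\frac12\pm|n-\frac12|$. We then show that the quench populates only these. Below, $c$ denotes positive constants independent of $L$.

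*Rates.* Appendix C gives, uniformly for $|\varepsilon|\le2g$,

$$
R(\varepsilon)=\frac{8\Omega^2\kappa\,[1+O(1/L)]}{(\varepsilon^2+\Gamma^2)\,[(\varepsilon-\delta)^2+\kappa^2]},\tag{16}
$$

$$
\theta_L(\varepsilon)=\theta(\varepsilon)+O(1/L),\qquad
\theta(\varepsilon)=\ln\frac{(\delta+\varepsilon)^2+\kappa^2}{(\delta-\varepsilon)^2+\kappa^2},\tag{17}
$$

$$
\mathrm{Im}\chi(\varepsilon)+e^{\theta_L(\varepsilon)}\mathrm{Im}\chi(-\varepsilon)=-\frac{e^{\theta(\varepsilon)}-1}{\varepsilon}+O(1/L).\tag{18}
$$

Equation (17) also holds for derivatives. Since $\Omega^2$ and $\Gamma$ are proportional to $1/L$, we have $R\ge c/L$ and $R=O(L)$.

*Distribution of the field.* Represent the sector by the spin states of highest weight, which have $N_\uparrow=p_1$ and $N_\downarrow=p_2$. Consider an occupation pattern with $s$ singly occupied modes. Among its states with $S_z=S$, the highest-weight ones make up the fraction $(2S+1)/(s/2+S+1)\ge1/(L+1)$. So, up to this factor, $\mathrm{tr}P_x$ counts the Fock states with given $N_\uparrow,N_\downarrow,X$. Stirling's formula yields $\ln\mathrm{tr}P_x=Ls_L(x/L)+O(\ln L)$, where

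$$
s_L(m)=\max_{m_1+m_2=m}\ \frac12\sum_{i=1,2}\big[h(n_i+m_i)+h(n_i-m_i)\big]
$$

and $h$ is the binary entropy. By Eqs. (8) and (17), the probability $\pi_x=w_x\mathrm{tr}P_x$ obeys

$$
\ln\pi_x=L\big[\Phi_L(x/L)-\max\Phi_L\big]+O(\ln L),\qquad
\Phi_L(m)=s_L(m)+\frac12\int_0^m\!\theta(gm')\,dm'.\tag{19}
$$

As $L\to\infty$, concavity gives $m_1=m_2=m/2$. The limit $\Phi$ is even, is defined for $|m|\le2\min(n,1-n)$, and has

$$
\Phi'(m)=\operatorname{artanh}\frac{2\delta gm}{|z|^2+g^2m^2}-\operatorname{artanh}\frac{2m}{\nu+m^2}.\tag{20}
$$

For $m>0$ its sign is that of $\nu\delta(g-g_c)-g(g-\delta)m^2$. This is negative if $\delta\le g<g_c$. It is also negative if $g<\delta$, because $m^2\le\nu$ bounds it by $\nu g(2\delta-g)-|z|^2$. In both cases the only maximum is $m=0$. For $g>g_c$ the maxima are the points $\pm m$ of Eq. (14). They lie inside the domain, since $\Phi'\to-\infty$ at its upper end.

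All these maxima are nondegenerate, and $\Phi_L$ converges smoothly near them. Thus $\Phi_L$ has nondegenerate maxima $\pm m_L\to\pm m$. The weight outside the window

$$
\big|\,|x|/L-m_L\big|\le L^{-1/2}\ln L\tag{21}
$$

is smaller than any power of $1/L$. Since $|\alpha_x|^2=gx^2/(4\delta L)$, this gives the photon number.

*Averages at fixed $X$.* The state $P_x/\mathrm{tr}P_x$ is invariant under unitary mixing of the odd modes, and of the even modes. On each class $\sum e_k=0$ and $\sum e_k^2=L+O(1)$. Therefore $\langle C\rangle_x=0$, and the term of order $J$ in Eq. (13) vanishes. The same invariance gives

$$
\langle C^2\rangle_x=\frac12\sum_ke_k^2\,\langle(E_{kk}-E_{k'k'})^2\rangle_x,\qquad
\langle Z_-Z_+\rangle_x=(L-1)\langle E_{21}E_{12}\rangle_x,
$$

where $k'\ne k$ has the parity of $k$.

In the window (21) these two-mode averages can be computed in the product state $\varrho_x$ with occupations $n_i\pm m_i$ on odd and even modes. Indeed, at the maximizing $m_i$, $\ln\varrho_x$ is linear in $N_\uparrow,N_\downarrow,X$. It equals $-Ls_L+O(\ln L)$ on the range of $P_x$, so $P_x/\mathrm{tr}P_x\le L^c\varrho_x$. Let $B$ be the two-mode operator averaged over all equivalent pairs, minus its mean in $\varrho_x$. Independence of disjoint pairs gives $\mathrm{tr}\,\varrho_xB^{2j}=O(L^{-j})$. For $j>c$ it follows that $\langle B\rangle_x\to0$. Wick's theorem now gives, as $x/L\to m$,

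$$
\langle C^2\rangle_x/L\to\nu-m^2,\qquad \langle E_{21}E_{12}\rangle_x\to\tfrac12(\nu-2m+m^2).\tag{22}
$$

*Motion along the legs.* Put $\beta_L=\theta_L'(gm_L)$ and $f=F-\beta_LC$. We have $\langle f,[H',C]\rangle_0=0$, because $f$ and $\sigma_0$ commute with $C$. The real part of Eq. (12) is then $\mathcal E(f,f)=\mathcal E_{\theta'_L-\beta_L}(f,C)$. The commutator $[Z,C]$ acts only on the two end rungs and has norm at most four. The Cauchy–Schwarz inequality gives

$$
\mathcal E(f,f)\le8\sum_{x,y}\pi_xR(\varepsilon_{yx})\,[\theta_L'(\varepsilon_{yx})-\beta_L]^2.\tag{23}
$$

Here $R\le c/(L\varepsilon^2)$. Since $\theta_L'$ is even, $|\theta'_L(\varepsilon)-\beta_L|\le c|\varepsilon^2-g^2m_L^2|$. By Eq. (21) the right side is $O(L^{-2}\ln^2L)$ in both phases. Using $R\ge c/L$ on the left, we get $\|[Z,f]\|_0=O(L^{-1/2}\ln L)$.

Appendix D proves, in every sector and for all Hermitian $f\in\mathcal A$,

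$$
|\langle C,f\rangle_0|\le cL^{7/5}\,\|[Z,f]\|_0.\tag{24}
$$

Hence $\langle C,f\rangle_0=O(L^{9/10}\ln L)$, and $\langle C,F\rangle_0/L\to\theta'(gm)(\nu-m^2)$.

*The current.* By Eqs. (18) and (22), the second term in the bracket of Eq. (13), divided by $L$, tends to $-(\nu-2m+m^2)(e^{\theta(\varepsilon)}-1)/\varepsilon$ at $\varepsilon=gm$. For $m=0$ this is $-\nu\theta'(0)$, which cancels the first term. For $m\ne0$, Eq. (20) gives

$$
\delta g\,(\nu\pm2m+m^2)=(\delta\pm gm)^2+\kappa^2,\tag{25}
$$

and the second term is $-4/g$ at both maxima. Therefore

$$
\frac{\langle J_c\rangle}{J^2}\to\frac{\sin\varphi}{2}\Big[\theta'(gm)(\nu-m^2)-\frac4g\Big].\tag{26}
$$

Equation (15) follows by inserting two consequences of Eqs. (14) and (25):

$$
\theta'(gm)=\frac{4(|z|^2-g^2m^2)}{\delta g^2[(\nu+m^2)^2-4m^2]},\qquad
(\nu+m^2)^2-4m^2=\frac{Q^2+4(1-\nu)\kappa^2g^2}{g^2(g-\delta)^2}.
$$

*Sectors reached by the quench.* The operator $p_1+p_2-L=\sum_{k\tau}\tau\gamma^\dagger_{k\tau}\gamma_{k\tau}$ moves atoms between the legs, and $S_x,S_y$ change $N$. All three have zero mean in the initial state. They are quadratic with bounded coefficient matrices, so Wick's theorem makes their joint cumulants $O(L)$ and their moments of order $2j$ of size $O(L^j)$. Moreover $(S-|S_z|)^2\le S_x^2+S_y^2$.

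Thus the sectors with $|p_1+p_2-L|>L^{3/4}$ or $S-|S_z|>L^{3/4}$ have total weight smaller than any power of $1/L$. In every sector the photon number is $O(L)$. The bracket of Eq. (13) is bounded by a fixed power of $L$, by Eq. (18) and by Eqs. (23) and (24) with $\beta_L$ replaced by zero. These sectors therefore do not contribute, which completes the proof of Result 3.

*Two temperatures.* The populations of the two bands correspond to the inverse temperature $\theta(\varepsilon)/\varepsilon$. This value is known from Refs. [5,7]. Likewise, $g_c$ and the saturation of the photon number are the fermionic counterparts of limits found for bosons in Ref. [5]. However, comparison of Eqs. (4) and (26) shows that the motion along the legs has a different inverse temperature, the derivative $\theta'(\varepsilon)$. This has two consequences.

First, $\theta'$ is negative for $\varepsilon^2>\delta^2+\kappa^2$. The current then exceeds the bound stated after Eq. (4). At strong pumping and any filling,

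$$
\langle J_c\rangle\simeq-4J^2\sin\varphi/g,
$$

which is twice the current of the half-filled ground state.

Second, $Q$ increases for $g>g_c$ and starts from

$$
Q(g_c)=\frac{|z|^2}{\nu}\Big[\frac{\kappa^2}{\delta^2}-(1-2n)^2\Big].
$$

The current therefore changes direction within the ordered phase if and only if $\kappa<|1-2n|\,\delta$. The reversal occurs at $g=(\delta+\sqrt{\delta^2-\nu|z|^2})/\nu$.

## V. Dissipative dynamics and relaxation times

One restriction on the dynamics holds for all parameters. Since $C$ commutes with $X$ and $a$,

$$
|d\langle C\rangle/dt|=|v\,\langle[Z,C]\rangle|\le4|v|.
$$

The part $vC/(L-1)$ of the current thus changes at a rate of at most $4v^2/(L-1)$, however the cavity is tuned.

Weak tunneling allows stronger bounds. On the slow subspace, analytic perturbation theory gives the generator $u\mathcal C+v^2\mathcal K(0)+O(J^3)$. For initial states in $\mathcal A$, averaging over the fast rotation shows that the evolution at $t=s/v^2$ converges to $e^{s\Pi\mathcal K(0)}$ as $J\to0$ [11].

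Let $B$ be a real function of $C$ and $X$ with $\langle B\rangle_0=0$. Start from the displaced state $\sigma_0(1+\epsilon B)$, with $\epsilon$ small enough for positivity. Let $t_B$ be the time at which $\langle B\rangle$ has halved in the limiting evolution.

**Result 4.** *For $g>g_c$ and in typical sectors,*

$$
t_C\ge[1-o(1)]\,\frac{(\nu-m^2)\,\delta^2g^2m^2}{8J^2\sin^2(\varphi/2)\,(\delta^2+\kappa^2)}\;\frac{L^2}{\kappa}.\tag{27}
$$

*For $B=\operatorname{sgn}X-\langle\operatorname{sgn}X\rangle_0$,*

$$
\ln(v^2t_B)\ge L\,[\Phi(m)-\Phi(0)]-o(L).\tag{28}
$$

The time $t_C$ is the half-life of the chiral current, which at leading order equals $v\langle C\rangle/(L-1)$.

To prove the bounds, write the evolved state as $\sigma_0(1+\epsilon B_s)$. Since $B_s$ commutes with $\sigma_0B$, Eq. (11) gives

$$
\partial_s\langle B,B_s\rangle_0=-\mathcal E(B,B_s),\qquad \partial_s\|B_s\|_0^2=-2\mathcal E(B_s,B_s).
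$$

By the Cauchy–Schwarz inequality, $\|B\|_0^2-\langle B,B_s\rangle_0\le\|B\|_0\sqrt{s\,\mathcal E(B,B)/2}$. Hence

$$
v^2t_B\ge\frac{\|B\|_0^2}{2\,\mathcal E(B,B)}.
$$

For $B=C$, Eqs. (3), (16), (22) and (25) yield

$$
\mathcal E(C,C)=4\sum_x\pi_xR(\varepsilon_{x+2,x})\langle E_{21}E_{12}\rangle_x=\frac{4\kappa|z|^2}{\delta^2g^2m^2L}\,[1+o(1)],
$$

which proves Eq. (27). For the sign of $X$, Eq. (19) gives each maximum a weight of at least $L^{-c}$, so $\|B\|_0^2\ge L^{-c}$. Only $|x|\le2$ contributes to $\mathcal E(B,B)$, and Eq. (28) follows.

In a long ladder both signs of the cavity field therefore occur within one sector. The convergence of Result 1 includes the exponentially slow switching between them.

## VI. Discussion

We have extended the attractor picture of Ref. [3] from three rungs to every length and removed the photon cutoff. At weak leg tunneling, the deviation from adiabatic elimination survives in the thermodynamic limit. Fluctuations of the cavity can double the chiral current or reverse it, because the motion along the legs acquires its own temperature. That temperature is set through the ends of the ladder, which also makes the relaxation of the current slow.

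Result 1 holds for all nonzero couplings. Results 2–4 take $J\to0$ at fixed length, and Results 3 and 4 concern odd $L$ and $g\ne g_c$. We have not shown that the limits $J\to0$ and $L\to\infty$ commute. Equations (27) and (28) are lower bounds only. They do not address the Zeno branch of Ref. [3], where $\kappa\to\infty$ at fixed $J$.

## Appendix A: Symmetry sectors of the fermions

Let $\mathfrak g$ be the complex Lie algebra generated by the one-particle matrices of $H_\parallel$ and $X$. Since $[X,[X,H_\parallel]]=-4vZ$ and $uv\ne0$, it is generated by $(e,e)$, $(D,D)$ and $(r,-r)$ on the two flavors.

Its action on one flavor is irreducible, because $e$ has simple spectrum and $D_{k,k+1}\neq0$. Let $b_{\rm o}$ and $b_{\rm e}$ be the odd and even parts of the vector $b$. By Eq. (3), a combination of $[e,D]$ and $[r,[e,D]]$ equals $|b_{\rm o}\rangle\langle b_{\rm e}|$. We use Cartan's classification [12]: an irreducible complex matrix Lie algebra that contains a matrix of rank one is $\mathfrak{sl}$ or $\mathfrak{sp}$, possibly extended by the scalars.

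With $\bar k=L+1-k$ we have $e_{\bar k}=-e_k$, $D_{\bar l\bar k}=D_{kl}$ and $r_{\bar k}=(-1)^{L+1}r_k$.

For odd $L$ these relations give Eq. (6). The symplectic case is impossible and $\mathrm{tr}\,r=1$, so $e,D,r$ generate $\mathfrak{gl}(L)$. By skew duality [13], the Fock space of the $d$ fermions contains each two-column representation $(p_1,p_2)$ together with exactly one multiplet of spin $(p_1-p_2)/2$. Fixing $S_z$ gives part (a). There are $L+1-2S$ pairs for each allowed $S$, and their sum is Eq. (5).

For even $L$, the matrices $e,D,r$ preserve the antisymmetric form $r_k\delta_{l\bar k}$. So $\mathfrak g$ projects onto $\mathfrak{sp}(L)$ on each flavor. That algebra is simple and has only inner automorphisms. Hence either $\mathfrak g=\mathfrak{sp}(L)\oplus\mathfrak{sp}(L)$, or some conjugation fixes $e$ and maps $r$ to $-r$. The latter is impossible, since a matrix commuting with $e$ is diagonal. The space $\Lambda^{N_i}\mathbb C^L$ contains once each single-column representation with $p\equiv N_i\pmod 2$ and $p\le\min(N_i,L-N_i)$ [13]. This gives part (b).

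In both cases $H_\parallel$ belongs to $[\mathfrak g,\mathfrak g]$ and is therefore traceless in each sector.

## Appendix B: Convergence in the full photon space

Here $H_\parallel$ and $X$ may be any Hermitian matrices.

*Compactness.* For $H_\parallel=0$ and $X=x$, normally ordered operators evolve by $a\to e^{-izt}a+\xi$, with $\xi=\alpha_x(1-e^{-izt})$. The weight $(1+y)^{N_a}={:}e^{ya^\dagger a}{:}$ becomes

$$
e^{y|\xi|^2}e^{\bar\eta a^\dagger}s^{N_a}e^{\eta a},\qquad s=1+ye^{-2\kappa t},\quad \eta=y\bar\xi e^{-izt}.
$$

For $s<2$ this is at most $\exp[y|\xi|^2/(2-s)]\,2^{N_a}$. To see this, expand $e^{\eta a}$ and apply the Cauchy–Schwarz inequality with $2^{N_a}=\sum_j(2-s)^ja^{\dagger j}s^{N_a}a^j/j!$.

By complete positivity, the case $y=1$ bounds $e^{t\mathcal L_0}$ on $\mathfrak B$ by $e^{O(t)}$. Strong continuity follows from the explicit evolution of coherent-state dyads. For $1<y<e^{2\kappa t}$, the bound shows that $e^{t\mathcal L_0}$ maps $\mathfrak B$ into a space with a stronger weight, which embeds compactly. So $e^{t\mathcal L_0}$ is compact for $t>0$. Bounded perturbations preserve this property [14], so $e^{t\mathcal L}$ is compact too.

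The evolution also contracts the trace norm. Consequently $\mathcal L$ has finitely many eigenvalues on the imaginary axis, all without Jordan blocks, and everything else decays exponentially. Time averaging produces a steady state in each sector.

*Supports of steady states.* The support $\mathcal M$ of a steady state is an enclosure, that is, a closed subspace which states cannot leave. Let $G=-iH-\kappa N_a$. A closed subspace is an enclosure if and only if it is invariant under $e^{tG}$ and, on the domain of $G$, under $a$ [15]. Let $W$ be the smallest atomic subspace such that $\mathcal M$ lies in its product with the photon space.

We claim that $W$ is invariant under $H_\parallel$ and $X$, and that

$$
|\alpha_x\rangle\otimes P_xW\subset\mathcal M\quad\text{for all }x.\tag{B1}
$$

The vectors of $\mathcal M$ in the domain of $G^2$ are dense in $\mathcal M$. On them $[a,G]=-i(za-\Omega X)$. So $X$, and with it every $P_x$, preserves $\mathcal M$. Then $P_yH_\parallel P_x=iP_yGP_x$ preserves $\mathcal M$ for $y\ne x$. These atomic operators also preserve $W$.

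By the Dyson series, $\mathcal M$ remains an enclosure when $H_\parallel$ is replaced by $H_d=\sum_xP_xH_\parallel P_x$. Under that dynamics, for a state in $P_x\mathcal M$, the cavity relaxes to $|\alpha_x\rangle$ while the atoms rotate independently with $e^{-iH_dt}$. The rotation is recurrent, so $|\alpha_x\rangle\otimes e^{-iH_dt}P_xW\subset\mathcal M$ for all $t$. This proves the claim. By Eq. (B1), orthogonal enclosures have orthogonal spaces $W$.

*Nondecaying modes.* The positive and negative parts of a Hermitian stationary operator are stationary and have orthogonal supports. In an irreducible sector they cannot both be nonzero. The steady state is therefore unique.

Now let $\mathcal LY=i\omega Y$, where $Y$ connects two irreducible sectors, possibly two copies of the same one. Shift the Hamiltonian of the second by $-\omega$. Then $Y+Y^\dagger$ is stationary on the direct sum, and $U=1\oplus(-1)$ exchanges its positive and negative parts. Their atomic spaces satisfy $W_-=UW_+\perp W_+$.

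If the two sectors are inequivalent after the shift, $U$ preserves every invariant subspace, and so $Y=0$. Equivalence forces $\omega=0$, because $H_\parallel$ is traceless in both. Only the stationary operators listed in Result 1 remain.

## Appendix C: Transition rates

Comparing two derivatives shows that, for $t\ge0$,

$$
-\Gamma t-\zeta(1-e^{-izt})=-iAt+\int d\omega\,\frac{4\Omega^2\kappa\,(e^{-i\omega t}-1+i\omega t)}{\pi\omega^2[(\omega-\delta)^2+\kappa^2]}.
$$

Thus $R/2\pi$ is the continuous density of an infinitely divisible law whose jump density is positive everywhere. Split off a bounded, positive, continuous part of the jump density and keep its one-jump term. This bounds $R$ below by a positive continuous function, so $R>0$.

Expanding Eq. (7) gives

$$
\chi(\varepsilon)=e^{-\zeta}\sum_{j\ge0}\frac{\zeta^j}{j!\,(\Gamma-i\varepsilon+ijz)}.
$$

The product $(\varepsilon^2+\Gamma^2)R$ is analytic in $\varepsilon$ and $\Omega^2$ for bounded real $\varepsilon$ and small $\Omega^2$. Its leading term is

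$$
8\Omega^2\,\mathrm{Im}\Big[\frac1z+\frac\varepsilon{z^2}+\frac{\varepsilon^2}{z^2(z-\varepsilon)}\Big]=8\Omega^2\,\mathrm{Im}\frac1{z-\varepsilon}.
$$

This proves Eqs. (16) and (17).

In Eq. (18) the terms with $j\ge1$ are $O(1/L)$. The term $j=0$ is

$$
\frac{-\varepsilon\,(e^{\theta_L}-1)\,\mathrm{Re}\,e^{-\zeta}+\Gamma\,(e^{\theta_L}+1)\,\mathrm{Im}\,e^{-\zeta}}{\varepsilon^2+\Gamma^2}.
$$

Let $\psi=(e^\theta-1)/\varepsilon$. We have $\mathrm{Im}\,e^{-\zeta}=-\Gamma\psi(0)/2+O(\Gamma^2)$, and $\theta_L-\theta=O(\Gamma|\varepsilon|)$ because both functions are odd. The numerator is therefore $-(\varepsilon^2+\Gamma^2)\psi(\varepsilon)+O(\Gamma\varepsilon^2+\Gamma^2|\varepsilon|+\Gamma^3)$. This proves Eq. (18).

## Appendix D: Bound on the mode occupations

We prove Eq. (24) in the spirit of the comparison method for Markov chains [16]. Put $\eta=\|[Z,f]\|_0$ and $f_k=\langle E_{kk},f\rangle_0$.

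The operators $[Z_\pm^\omega,f]$ are mutually orthogonal. Hence any $Y_\pm=\sum_\omega y_\omega^\pm Z_\pm^\omega$ with $|y^\pm_\omega|\le2$ satisfies $\|[Y_\pm,f]\|_0\le2\eta$. The ratios $w_{x\pm2}/w_x$ are bounded, so multiplication by $Y_\pm$ from either side increases $\|\cdot\|_0$ by a factor of at most $c\|Y_\pm\|$. For $K=[Y_+,Y_-]=\sum K_{kl}E_{kl}$, the Jacobi identity then gives

$$
\|[K,f]\|_0\le c\,(\|Y_+\|+\|Y_-\|)\,\eta.
$$

Let $k\ne l$ have equal parity. Since $K$ commutes with $\sigma_0$,

$$
\langle E_{kl},[K,f]\rangle_0=\mathrm{tr}(\sigma_0[E_{lk},K]f)=K_{kl}(f_l-f_k).
$$

Off-diagonal terms drop out because $\sigma_0f$ commutes with $C$ and the $e_k$ are distinct. These $E_{kl}$ are mutually orthogonal and have norm at most two. Bessel's inequality yields

$$
\sum_{k,l}|K_{kl}|^2(f_k-f_l)^2\le c\,(\|Y_+\|+\|Y_-\|)^2\eta^2.\tag{D1}
$$

We apply this twice. Let $\ell_k=\min(k,L+1-k)$. Up to constant factors, $b_k\sim\ell_kL^{-3/2}$, $|e_k-e_{k\pm1}|\sim\ell_k/L^2$ and $|D_{k,k+1}|\sim\ell_k/L$.

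First take $Y_\pm=\frac i2[C,Z_\pm]$. These have norm at most two, and $|K_{kl}|=b_kb_l$ for equal parities. Let $\tilde f_k$ be $f_k$ minus its $b_k^2$-weighted mean over its parity class. Equation (D1) gives $\sum_k\ell_k^2\tilde f_k^2\le cL^3\eta^2$. For any $M\ge1$, therefore,

$$
\sum_{\ell_k>M}|\tilde f_k|\le cL^{3/2}M^{-1/2}\eta.\tag{D2}
$$

Next take for $Y_\pm$ the two single-frequency components that contain $E_{k,k+1}$ and $E_{k+1,k+2}$. Their frequencies are of order $\ell_k/L^2$. By the level spacing, they involve only modes $l$ with $\ell_l\le c\ell_k$. Each thus has at most $c\ell_k$ terms, of size at most $c\ell_k/L$ by Eq. (3). So $\|Y_\pm\|\le c\ell_k^2/L$. Since $|K_{k,k+2}|=|D_{k,k+1}D_{k+1,k+2}|$, Eq. (D1) gives

$$
|f_k-f_{k+2}|\le cL\eta.
$$

Move each index with $\ell_k\le M$ inward by $M$ such steps and use Eq. (D2). For $M<L/8$ this gives

$$
\sum_k|\tilde f_k|\le c\,(L^{3/2}M^{-1/2}+M^2L)\,\eta.
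$$

Finally, $\langle C,f\rangle_0=\sum_ke_k\tilde f_k$, because $\sum e_k=0$ on each class. Choosing $M=\lceil L^{1/5}\rceil$ proves Eq. (24).
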